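\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Convexity of the $C$-numerical range\\ up to a universal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $C$-numerical range $W_C(A)$ is convex when $C$ is a selfadjoint matrix, but for general $C$ it has only been known to be star-shaped.
We prove a Toeplitz--Hausdorff theorem with no selfadjointness hypothesis: every $C$-numerical range is convex up to an absolute constant.
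For matrices of any size, $W_C(A)$ contains the copy of its convex hull shrunk by the factor $3-2\sqrt2$.
The proof rests on a new description of $W_C(A)$ as the image of the set of all contractions.

In infinite dimensions, for arbitrary trace-class $C$ and bounded $A$, the closure of $W_C(A)$ is $p$-convex with $p=\frac12$, and the factor improves to $\frac12$.
When the center is an interior point, both $W_C(A)$ and the orbit-closed $C$-numerical range are $\frac12$-convex without taking the closure.
These results hold for tuples of operators.
Already for pairs the exponent and the factor $\frac12$ are optimal, and $\frac12$-convexity characterizes the unbounded limits of rescaled ranges.
\end{abstract}

\noindent\textbf{Keywords:} $C$-numerical range, convex, $p$-convex, star-shaped, trace-class, unitary orbit, contraction.

\noindent\textbf{AMS classification:} Primary 47A12, 15A60; Secondary 52A30.

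\section{Introduction}

The Toeplitz--Hausdorff Theorem \cite{Toe,Hau} says that the numerical range of an operator $A$ on a complex Hilbert space $\Hil$ is convex.
The numerical range is the special case, with $C$ a rank-one projection, of the \emph{$C$-numerical range}
\[
W_C(A):=\{\Tr(CU^*AU)\mid U\text{ unitary}\},
\]
and a basic question of the subject is how much of this convexity survives for other $C$.
See \cite{Li} for a survey.

For selfadjoint $C$ the answer is very satisfactory.
Westwick \cite{Wes} proved convexity when $C$ has finite rank, and Dirr and vom Ende \cite{DvE} proved that the closure is convex when $C$ is trace-class.
Loreaux and Patnaik \cite{LP} then introduced the orbit-closed range $W_{\mathcal O(C)}(A)$, which lies between $W_C(A)$ and its closure.
They showed that it is convex by identifying it with the image of a convex set defined by majorization.

For general $C$ convexity fails, even for normal $3\times3$ matrices \cite{Wes,AT}.
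It holds for some special classes (see \cite{Li,Che}), but the general result is that of Cheung and Tsing \cite{CT}: for $n\times n$ matrices, $W_C(A)$ is star-shaped about $\frac1n\Tr C\,\Tr A$.
Dirr and vom Ende extended this to the closure in infinite dimensions \cite[Theorem~3.10]{DvE}, and star-shapedness has since been studied for other orbits \cite{LNT,LT}.
Star-shapedness, however, says nothing about the region between two points of the set.
It allows $W_C(A)$ to approach a union of segments issuing from the center as the dimension grows.

We show that this cannot happen.
To measure the failure of convexity, say that $K\subseteq\mathbb C$ has \emph{defect at most $\kappa$ about $c$} if
\begin{equation}\label{eq:defect}
c+s^2(z-c)+t^2(w-c)\in K
\end{equation}
whenever $z,w\in K$ and $s,t\ge0$ satisfy $s^2+\kappa st+t^2\le1$.
Defect $0$ is convexity.
For $\kappa>0$ the segment $[z,w]$ is replaced by an arc of a conic bent towards $c$, and star-shapedness is the limiting case $\kappa=\infty$.
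For $\kappa=2$ the arc is a parabola and the condition reads $s+t\le1$.
This is $p$-convexity with $p=\frac12$ in the sense of quasi-Banach space theory \cite{KPR}, and we then call $K$ \emph{$\frac12$-convex about $c$}.

Our arguments apply to tuples $\bC=(C_1,\dots,C_m)$ of trace-class operators and $\bA=(A_1,\dots,A_m)$ of bounded operators, for which we put
\[
W_\bC(\bA):=\Big\{\sum_{k=1}^m\Tr(C_kU^*A_kU)\ \Big|\ U\text{ unitary}\Big\}.
\]
For matrices these are the planar $L$-numerical ranges of \cite{LNT}.
Here are our main results, the first four stated for $m=1$.
\begin{enumerate}
\item For matrices, $W_C(A)$ contains
\[
\Tr(CT^*AT)+\frac{\Tr\big(C(I-T^*T)\big)\,\Tr\big(A(I-TT^*)\big)}{\Tr(I-T^*T)}
\]
for every nonunitary contraction $T$ (Theorem~\ref{thm:contractions}).
\item For matrices of any size, $W_C(A)$ has defect at most $4+4\sqrt2$ about $c=\frac1n\Tr C\,\Tr A$.
In particular it contains $c+(3-2\sqrt2)(\conv W_C(A)-c)$ (Theorem~\ref{thm:matrices}).
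\item In infinite dimensions, $\overline{W_C(A)}$ is $\frac12$-convex about every $c\in\Tr(C)\,W_{\rm ess}(A)$.
In particular it contains $c+\frac12(\conv W_C(A)-c)$ (Theorem~\ref{thm:infinite}).
\item If moreover $c$ is interior to $\conv W_C(A)$, then $W_C(A)$ and $W_{\mathcal O(C)}(A)$ are themselves $\frac12$-convex about $c$ (Theorem~\ref{thm:infinite}).
\item A closed unbounded set is $\frac12$-convex about $0$ if and only if it is a limit of real-linear images of ranges of finite rank pairs (Theorem~\ref{thm:converse}).
Hence the constants in (iii) are optimal for every $m\ge2$ (Corollary~\ref{cor:sharp}).
\end{enumerate}
The Cheung--Tsing theorem is the case of (i) in which $T$ is a multiple of a unitary.
To our knowledge, (ii) and (iii) are the first dimension-free bounds on the nonconvexity of $W_C(A)$ for general $C$.
We do not determine the optimal constant for matrices, nor the optimal constant when $m=1$.

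The paper is organized as follows.
Section~\ref{sec:notation} fixes notation.
Section~\ref{sec:contractions} proves (i), which, like the majorization theorem of \cite{LP}, parametrizes the range by a convex set.
Section~\ref{sec:matrices} deduces (ii).
Section~\ref{sec:infinite} treats infinite dimensions, and Section~\ref{sec:sharp} proves the converse.

\section{Notation}\label{sec:notation}

The Hilbert space $\Hil$ is separable.
The operator, trace and Hilbert--Schmidt norms are $\norm\cdot$, $\norm\cdot_1$ and $\norm\cdot_2$, and $\tau=\frac1n\Tr$ on $M_n=M_n(\mathbb C)$.
When $\bC,\bA$ are understood we write $W=W_\bC(\bA)$ and
\[
f(T):=\sum_k\Tr(C_kT^*A_kT),\qquad f[\Phi]:=\sum_k\Tr\big(C_k\Phi(A_k)\big),
\]
for an operator $T$ and a linear map $\Phi$ on $B(\Hil)$.
Subtracting $\mu_kI$ from $A_k$ translates $W$ by $-\sum_k\mu_k\Tr C_k$.
Conjugating either tuple by a unitary does not change $W$.

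Given an orthonormal basis of $\mathbb C^n$ with matrix units $E_{jk}$, put $G_{jj}=E_{jj}$ and, for $j<k$,
\[
G_{jk}=(E_{jk}+E_{kj})/\sqrt2,\qquad G_{kj}=i(E_{jk}-E_{kj})/\sqrt2.
\]
These matrices are selfadjoint, and for weights $r_{jk}=r_{kj}$,
\begin{equation}\label{eq:G}
\sum_{j,k}r_{jk}\,G_{jk}XG_{jk}=\sum_{j,k}r_{jk}X_{kk}E_{jj}\qquad(X\in M_n).
\end{equation}

A bound on the defect is preserved by real-affine maps.
We also use the following elementary facts.

\begin{proposition}\label{prop:basics}
Let $K$ be nonempty with defect at most $\kappa$ about $0$.
\begin{enumerate}
\item If $K$ is compact, then $\frac2{2+\kappa}\conv K\subseteq K$.
\item If $\kappa=2$, then $\sum_{j=1}^ds_j^2z_j\in K$ whenever $z_j\in K$, $s_j\ge0$ and $\sum s_j\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In the plane, a boundary point of $\conv K$ is a convex combination of two points of $K$.
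Since $0\in K$, every point of $\conv K$ therefore has the form $s^2z+t^2w$ with $z,w\in K$ and $s^2+t^2\le1$.
Now use $s^2+\kappa st+t^2\le1+\kappa/2$.
Part (ii) follows by induction on $d$.
\end{proof}

\section{The $C$-numerical range and contractions}\label{sec:contractions}

In this section and the next, $\Hil=\mathbb C^n$.
For a contraction $T$ define
\begin{equation}\label{eq:Phi}
\Phi_T(X):=T^*XT+\frac{\Tr\big((I-TT^*)X\big)}{\Tr(I-T^*T)}\,(I-T^*T),
\end{equation}
omitting the second term when $T$ is unitary.
That term has norm at most $\norm X\norm{I-T^*T}$, so $\Phi_T$ depends continuously on $T$.
(It has the shape of the Hauser--Feshbach formula of scattering theory \cite{HF}.)
We will join the identity map to $\Phi_T$ by a flow along which the range can only shrink.

The first lemma is a form of the ellipse argument of Cheung and Tsing \cite{CT}.

\begin{lemma}\label{lem:ellipse}
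For every projection $P$, the convex hull of $\{f(e^{i\theta P})\mid\theta\in\mathbb R\}$ is contained in $W$.
\end{lemma}

\begin{proof}
We have $f(e^{i\theta P})=a_0+a_1\cos\theta+a_2\sin\theta$ with complex coefficients, so the curve is a point, a segment or an ellipse.
Only the last case needs an argument.
Let $r=\Tr P$.
The loop $\theta\mapsto e^{i\theta(nP-rI)}$, $0\le\theta\le2\pi$, lies in the simply connected group $SU(n)$, and its image under $f$ runs $n$ times around the ellipse.
Hence $f$ cannot omit an interior point of the ellipse on $SU(n)$.
\end{proof}

For selfadjoint $H$,
\begin{equation}\label{eq:taylor}
f(e^{i\theta H})=f(I)+\theta\,\ell(H)+\theta^2q(H)+O(\theta^3),
\end{equation}
where
\[
\ell(H)=f[X\mapsto i(XH-HX)],\qquad q(H)=f\big[X\mapsto HXH-\tfrac12(H^2X+XH^2)\big].
\]
The generators of our flow are positive multiples of the maps
\[
L_\rho(X):=\Tr(\rho X)\rho-\tfrac12\Tr(\rho)(\rho X+X\rho),\qquad\rho\ge0.
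\]
The next lemma shows that they point into $W$, even on the concave parts of its boundary.

\begin{lemma}\label{lem:nearest}
Let $\zeta\notin W$, and suppose that $f(I)$ is a point of $W$ nearest to $\zeta$.
Put $h(u)=\operatorname{Re}\big(\overline{(\zeta-f(I))}\,u\big)$.
Then $h(f[L_\rho])\le0$ for every $\rho\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor},
\[
0\le\abs{f(e^{i\theta H})-\zeta}^2-\abs{f(I)-\zeta}^2
=-2\theta\,h(\ell(H))+\theta^2\big(\abs{\ell(H)}^2-2h(q(H))\big)+O(\theta^3).
\]
Thus $h\circ\ell=0$ and $2h(q(H))\le\abs{\ell(H)}^2$.
The real-linear map $\ell$ therefore takes its values in a line, so there is a selfadjoint $N$ with $\abs{\ell(H)}=\abs{\Tr(NH)}$.
Consequently,
\begin{equation}\label{eq:hyperplane}
h(q(H))\le0\quad\text{if }\Tr(NH)=0.
\end{equation}
If $P$ is a projection, then $f(e^{i\pi P})=f(I)+4q(P)$.
By Lemma~\ref{lem:ellipse} the segment from $f(I)$ to this point lies in $W$.
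As $f(I)$ is nearest to $\zeta$, we get $h(q(P))\le0$.
In particular,
\begin{equation}\label{eq:rankone}
h(q(H))\le0\quad\text{if }\operatorname{rank}H\le1.
\end{equation}

Now choose an orthonormal basis which diagonalizes $\rho^{1/2}N\rho^{1/2}$, and put $H_{jk}=\rho^{1/2}G_{jk}\rho^{1/2}$.
Then \eqref{eq:hyperplane} applies to $H_{jk}$ when $j\ne k$, and \eqref{eq:rankone} applies when $j=k$.
By \eqref{eq:G}, $\sum H_{jk}XH_{jk}=\Tr(\rho X)\rho$, and so $\sum H_{jk}^2=\Tr(\rho)\rho$.
Hence $f[L_\rho]=\sum q(H_{jk})$, and the lemma follows.
\end{proof}

We integrate this inequality by differentiating a minimum, as is usual in proofs of maximum principles (e.g.\ \cite{Ham}).

\begin{theorem}\label{thm:contractions}
For every contraction $T\in M_n$,
\[
W_\bC\big(\Phi_T(A_1),\dots,\Phi_T(A_m)\big)\subseteq W_\bC(\bA).
\]
Consequently, $W_\bC(\bA)=\{f[\Phi_T]\mid\norm T\le1\}$.
\end{theorem}

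\begin{proof}
If $T=U\abs T$ with $U$ unitary, then $\Phi_T(X)=\Phi_{\abs T}(U^*XU)$.
So we may assume $T\ge0$ and $T\ne I$.
Since $W$ is closed, we may also assume that $T$ is invertible.
For $0\le t\le1$ put
\[
D=I-T^2,\qquad T_t=(I-tD)^{1/2},\qquad\rho_t=D(I-tD)^{-1}.
\]
These matrices commute, $\frac d{dt}T_t=-\frac12\rho_tT_t$, and $\rho_t=D+t\rho_tD$.

Fix $X\in M_n$, and let $\mu=\Tr(DX)/\Tr D$ and $X_t=\Phi_{T_t}(X)=T_tXT_t+t\mu D$.
Then
\[
\Tr(\rho_tX_t)=\Tr(DX)+t\mu\Tr(\rho_tD)=\mu\Tr\rho_t,
\]
and therefore
\begin{equation}\label{eq:flow}
\frac{L_{\rho_t}(X_t)}{\Tr\rho_t}
=\mu\rho_t-t\mu\rho_tD-\tfrac12(\rho_tT_tXT_t+T_tXT_t\rho_t)=\frac d{dt}X_t.
\end{equation}

Let $\bA_t=(\Phi_{T_t}(A_k))_k$, and let $f_t$ be the function associated with $\bC,\bA_t$.
Fix $\zeta\notin W$ and put $g(t)=\min_U\abs{f_t(U)-\zeta}^2$, the minimum being over unitaries.
Then $g$ is Lipschitz and $g(0)>0$.
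Let $t\in(0,1)$ be a point where $g$ is differentiable.
If $g(t)=0$, then $g'(t)=0$.
Otherwise let $U$ attain the minimum at $t$.
The smooth function $u\mapsto\abs{f_u(U)-\zeta}^2$ dominates $g$ and agrees with it at $t$, so its derivative there is $g'(t)$.
This derivative is nonnegative, by \eqref{eq:flow} and Lemma~\ref{lem:nearest} applied to the tuples $U\bC U^*$ and $\bA_t$.
Thus $g(1)\ge g(0)>0$, that is, $\zeta\notin W_\bC(\bA_1)$.

The last assertion follows because $f[\Phi_T]=f_1(I)$, and $f[\Phi_U]=f(U)$ for unitary $U$.
\end{proof}

\section{Convexity up to a constant for matrices}\label{sec:matrices}

Theorem~\ref{thm:contractions} lets us travel between two unitaries through their linear combinations.
The second term of \eqref{eq:Phi} then produces an error, which we can control when both unitaries are local maxima.
Throughout this section $\kappa_0=4+4\sqrt2$.

\begin{lemma}\label{lem:pass}
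Suppose that $\Tr A_k=0$ for all $k$, and let $h:\mathbb C\to\mathbb R$ be real-linear.
Let $U,V$ be local maxima of $h\circ f$ on the unitary group, with values $\alpha,\beta$ satisfying
\begin{equation}\label{eq:hyp}
\lambda\alpha+(1-\lambda)\beta\ge1+\kappa_0\sqrt{\lambda(1-\lambda)}\qquad(0\le\lambda\le1).
\end{equation}
Then $f(U)$ and $f(V)$ are joined by a path in $W\cap\{h\ge1\}$.
\end{lemma}

\begin{proof}
Replacing $\bA$ by $U^*\bA U$ and $V$ by $U^*V$, we may assume $U=I$.
Multiplying $V$ by a unimodular scalar, we may assume that $S=\frac12(V+V^*)$ has trace zero.
Define
\[
\Psi(X)=\tau(X)I-\tau(SX)S,\qquad\sigma=h(f[\Psi]).
\]

We claim that $\sigma\le\min\{\alpha,\beta\}$.
Use an orthonormal eigenbasis of $V$, so that $S$ is diagonal with entries $\xi_j\in[-1,1]$.
The weights $r_{jk}=(1-\xi_j\xi_k)/n$ are nonnegative, and by \eqref{eq:G}, $\Psi(X)=\sum r_{jk}G_{jk}XG_{jk}$.
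Since $\Psi(I)=I$,
\[
f[\Psi]-f(I)=\sum_{j,k}r_{jk}\,q(G_{jk}).
\]
At a local maximum $h\circ q\le0$, so $\sigma\le\alpha$.
The same argument for $V^*\bA V$ gives $\sigma\le\beta$, because $\Psi(V^*XV)=\Psi(X)$.

Let $T=xI+yV$ with $x,y>0$ and $x+y\le1$, and put $\delta=1-x^2-y^2>0$.
Then $I-T^*T=I-TT^*=\delta I-2xyS$ has trace $n\delta$.
So for $X$ of trace zero,
\[
\Phi_T(X)=x^2X+y^2V^*XV+xy\big(XV+V^*X-2\tau(SX)I\big)-\frac{4x^2y^2}\delta\Psi(X).
\]
Hence
\[
h(f[\Phi_T])=x^2\alpha+y^2\beta+xy\gamma-\frac{4x^2y^2}\delta\sigma
\]
for a real number $\gamma$ independent of $x,y$.
Replacing $V$ by $-V$ changes the sign of $\gamma$ and preserves $\alpha,\beta,\sigma$.
We may thus assume $\gamma\ge0$.

For $0\le\lambda\le1$ put $\omega=2\sqrt{\lambda(1-\lambda)}$, and choose
\[
\delta=\frac\omega{\sqrt{1+\omega^2}},\qquad x^2=(1-\delta)\lambda,\qquad y^2=(1-\delta)(1-\lambda).
\]
Then $(x+y)^2=(1-\delta)(1+\omega)\le1$, so we obtain a path of contractions $T$ from $V$ to $I$.
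By Theorem~\ref{thm:contractions}, $f[\Phi_T]$ is a path in $W$ from $f(V)$ to $f(I)$.
For $0<\lambda<1$, the inequality $\sigma\le\lambda\alpha+(1-\lambda)\beta$ yields
\[
h(f[\Phi_T])\ge\big(\lambda\alpha+(1-\lambda)\beta\big)\Big(1-\delta-\frac{\omega^2(1-\delta)^2}\delta\Big)
=\frac{\lambda\alpha+(1-\lambda)\beta}{(\sqrt{1+\omega^2}+\omega)^2}.
\]
As $\omega\le1$, the denominator equals $1+2\omega(\omega+\sqrt{1+\omega^2})\le1+\kappa_0\omega/2$.
By \eqref{eq:hyp} the quotient is at least $1$.
\end{proof}

\begin{theorem}\label{thm:matrices}
Let $\bC,\bA$ be $m$-tuples of $n\times n$ matrices, and let $c=\frac1n\sum_k\Tr C_k\Tr A_k$.
Then $W=W_\bC(\bA)$ has defect at most $4+4\sqrt2$ about $c$.
In particular,
\[
c+(3-2\sqrt2)(\conv W-c)\subseteq W.
\]
\end{theorem}

\begin{proof}
Subtracting $\tau(A_k)I$ from $A_k$, we may assume $\Tr A_k=0$ and $c=0$.
Then $f[\Phi_{rU}]=r^2f(U)$ for unitary $U$ and $0\le r\le1$, so $W$ is star-shaped about $0$.

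Let $z,w\in W$ and $\zeta=s^2z+t^2w$, where $s,t\ge0$ and $s^2+\kappa_0st+t^2\le1$.
If $st=0$, or if $z,w$ are linearly dependent over $\mathbb R$, then $\zeta\in[0,z]\cup[0,w]\subseteq W$.
So suppose otherwise.
By star-shapedness we may assume $s^2+\kappa_0st+t^2=1$.
Define a real-linear functional $h$ by
\[
h(z)=1+\frac{\kappa_0t}{2s},\qquad h(w)=1+\frac{\kappa_0s}{2t}.
\]
Then $h(\zeta)=1$.
By the arithmetic-geometric mean inequality, \eqref{eq:hyp} holds for all $\alpha\ge h(z)$ and $\beta\ge h(w)$.

Let $\mathcal X$ be a connected component of the compact set of unitaries on which $h\circ f\ge1$, chosen so that $z\in f(\mathcal X)$.
Let $U$ maximize $h\circ f$ on $\mathcal X$.
Since $h(f(U))\ge h(z)>1$, the set $\mathcal X$ contains a neighborhood of $U$.
So $U$ is a local maximum on the unitary group.
Choose a component $\mathcal Y$ and $V\in\mathcal Y$ in the same way for $w$.

The union of $f(\mathcal X)$, $f(\mathcal Y)$ and the path from Lemma~\ref{lem:pass} is a connected subset of $W\cap\{h\ge1\}$.
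It contains $z$ and $w$, which lie on opposite sides of the line $\mathbb R\zeta$.
Hence it contains a point $r\zeta$, and $r=h(r\zeta)\ge1$.
By star-shapedness, $\zeta\in W$.
The final inclusion is Proposition~\ref{prop:basics}(i).
\end{proof}

The theorem can be read as a triangle inequality for the gauge of $W$, and so it controls the boundary.

\begin{corollary}
If $W$ is not contained in a line, then $g(z)=\inf\{r>0\mid c+z/r\in W\}$ is finite and satisfies
\[
g(z+w)\le g(z)+g(w)+\kappa_0\sqrt{g(z)g(w)}.
\]
In particular, $W$ is bounded by a Jordan curve which meets each ray from $c$ exactly once, at a distance that is H\"older continuous of order $\frac12$ in the angle.
\end{corollary}

\begin{proof}
The point $c$ is the mean of $f$ for Haar measure, so it is interior to $\conv W$.
By Theorem~\ref{thm:matrices} it is interior to $W$.
Thus $g(z)$ is comparable to $\abs z$.
The inequality is a restatement of \eqref{eq:defect}, and it gives $\abs{g(z)-g(z')}=O(\abs{z-z'}^{1/2})$ on the unit circle.
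\end{proof}

\section{Half-convexity in infinite dimensions}\label{sec:infinite}

Now let $\Hil$ be infinite dimensional.
The \emph{essential numerical range} $W_{\rm ess}(\bA)$ is the nonempty set of $\mu\in\mathbb C^m$ for which some orthonormal sequence $(e_j)$ satisfies $\langle A_ke_j,e_j\rangle\to\mu_k$ for every $k$.
When $0\in W_{\rm ess}(\bA)$, contractions can be used with no correction term.
This is the counterpart for general $C$ of the descriptions of the closure by submajorization in \cite{LP,LP2}.
To reach points of $W$ itself we make the approximation continuous.

\begin{lemma}\label{lem:dilation}
Suppose $0\in W_{\rm ess}(\bA)$.
\begin{enumerate}
\item $f(T)\in\overline W$ for every contraction $T$.
\item If $\Gamma$ is a norm-continuous loop of contractions, and $f\circ\Gamma$ avoids $\zeta$ and has nonzero winding number about it, then $\zeta\in W$.
\end{enumerate}
\end{lemma}

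\begin{proof}
Let $\mathcal B$ be a norm-compact set of contractions and $\varepsilon>0$.
We construct unitaries $U_T$, depending continuously on $T\in\mathcal B$, with $\abs{f(U_T)-f(T)}<3\varepsilon$.

As a finite rank projection $P$ increases to $I$, we have $f(PTP)\to f(T)$ for each $T$, and uniformly on $\mathcal B$ by equicontinuity.
Also $\norm{C_k-PC_kP}_1\to0$.
Fix $P$ so that $\abs{f(PTP)-f(T)}<\varepsilon$ on $\mathcal B$ and $\abs{f(UP)-f(U)}<\varepsilon$ for all unitaries $U$.

Let $\eta>0$.
Since $e_j\to0$ weakly, every closed subspace of finite codimension contains a unit vector $y$ with $\abs{\langle A_ky,y\rangle}<\eta$ for all $k$.
Choose $\operatorname{rank}P$ such vectors successively, each orthogonal to $P\Hil$, to its predecessors, and to the images of all of these under every $A_k$ and $A_k^*$.
This gives a partial isometry $Y$ with
\[
Y^*Y=P,\qquad PY=PA_kY=Y^*A_kP=0,\qquad\norm{Y^*A_kY}<\eta.
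\]
Identify $Y\Hil$ with $P\Hil$ through $Y$.
With $R=PTP$, let $U_T$ be the Halmos dilation \cite{Hal}
\[
\begin{pmatrix}R&(P-RR^*)^{1/2}\\(P-R^*R)^{1/2}&-R^*\end{pmatrix}
\]
on $P\Hil\oplus Y\Hil$, and the identity on the complement.
Then $U_TP=R+Y(P-R^*R)^{1/2}$, so $\abs{f(U_TP)-f(R)}\le\eta\sum\norm{C_k}_1$.
This is less than $\varepsilon$ for small $\eta$, which completes the construction and proves (i).

For (ii), take $\mathcal B=\{r\Gamma(u)\mid0\le r,u\le1\}$, and take $3\varepsilon$ less than the distance from $\zeta$ to the loop $f\circ\Gamma$.
The loops $u\mapsto f(U_{r\Gamma(u)})$ lie in $W$.
The one with $r=0$ is constant, and the one with $r=1$ winds around $\zeta$.
So one of them passes through $\zeta$.
\end{proof}

Straight segments between unitaries would suffice for the closure.
To avoid taking the closure we bend them slightly outwards.

\begin{lemma}\label{lem:bridge}
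Given $K>0$ and $s,t>0$ with $s+t=1$, there is $\eta>0$ with the following property.
Let $H$ be a Hermitian sesquilinear form on $B(\Hil)$ with $\abs{H(S,T)}\le K\norm S\norm T$, and let $U,V$ be unitaries with $H(U,U)=1/s$ and $H(V,V)=1/t$.
Then $U$ and $V$ are joined by a norm-continuous path of contractions $T$ satisfying $H(T,T)\ge1+\eta$.
\end{lemma}

\begin{proof}
We may assume $U=I$.
For $0\le x\le1$, $\theta\in\mathbb R$ and $0<\varepsilon\le\frac12$, put $V_\theta=e^{i\theta}V$ and
\[
S_x=xI+(1-x)V_\theta,\qquad Q=2I-V_\theta-V_\theta^*,\qquad T_x=S_x\big(I+\varepsilon x(1-x)Q\big).
\]
We have $x(1-x)Q=I-S_x^*S_x$, and $r(1+\varepsilon(1-r^2))\le1$ for $0\le r\le1$.
So $T_x$ is a path of contractions from $V_\theta$ to $I$.
Write $\gamma=2\operatorname{Re}H(I,V_\theta)$ and $b(x)=\operatorname{Re}H(S_x,S_xQ)$.
Since $x^2/s+(1-x)^2/t=1+(x-s)^2/(st)$,
\begin{equation}\label{eq:bridge}
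H(T_x,T_x)\ge1+(x-s)^2+x(1-x)\big(\gamma+2\varepsilon b(x)\big)-K\varepsilon^2.
\end{equation}

The mean of $\gamma$ over $\theta$ is $0$.
From
\[
S_sQ=-sV_\theta^*+(2s-t)I+(2t-s)V_\theta-tV_\theta^2
\]
we see that the mean of $b(s)$ is $(2s-t)+(2t-s)=1$.
Fix $\theta$ with $\gamma+2\varepsilon b(s)\ge2\varepsilon$.
Let $d=\abs{x-s}$.
Then $\abs{b(x)-b(s)}\le16Kd$ and $st-d\le x(1-x)\le\frac14$, so \eqref{eq:bridge} gives
\begin{align*}
H(T_x,T_x)-1&\ge d^2+2\varepsilon st-(2+8K)\varepsilon d-K\varepsilon^2\\
&\ge2\varepsilon st-\big((1+4K)^2+K\big)\varepsilon^2.
\end{align*}
For small $\varepsilon$ the right side is a positive number $\eta$ depending only on $K,s,t$.
Finally, join $V_\theta$ to $V$ by rotating the phase.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $\Hil$ be infinite dimensional, $\bC$ a tuple of trace-class operators and $\bA$ a tuple of bounded operators.
Let $W=W_\bC(\bA)$, $\mu\in W_{\rm ess}(\bA)$ and $c=\sum_k\mu_k\Tr C_k$.
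\begin{enumerate}
\item If $z,w\in\overline W$ and $c,z,w$ are not collinear, then $c+s^2(z-c)+t^2(w-c)\in W$ for all $s,t>0$ with $s+t\le1$.
\item $\overline W$ is $\frac12$-convex about $c$, and contains $c+\frac12(\conv\overline W-c)$.
\item $W$ contains the interior of $\overline W$.
\item If $c$ is interior to $\conv W$, then every set $E$ with $W\subseteq E\subseteq\overline W$ is $\frac12$-convex about $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\mu=0$ and $c=0$.
Note that if $h:\mathbb C\to\mathbb R$ is real-linear, then $h(f(T))=H(T,T)$ for a Hermitian form $H$ bounded by $\norm h\sum\norm{C_k}_1\norm{A_k}$.

(i) After rescaling $s$ and $t$, the point in question is $\zeta=r(s^2z+t^2w)$ with $s+t=1$ and $0<r\le1$.
Choose unitaries with $z_j=f(U_j)\to z$ and $w_j=f(V_j)\to w$.
For large $j$ define $h_j$ by $h_j(z_j)=1/s$ and $h_j(w_j)=1/t$.
These functionals converge, and $h_j(\zeta)\to r$.
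By Lemma~\ref{lem:bridge} there is $\eta>0$, independent of $j$, such that $U_j$ and $V_j$ are joined by a path of contractions on which $h_j\circ f\ge1+\eta$.

Fix $j$ so large that $h_j(\zeta)<1+\eta$ and $\zeta$ lies in the open sector spanned by $z_j,w_j$.
Close up the path with the segments from $V_j$ to $0$ and from $0$ to $U_j$.
The image of this loop consists of $[0,z_j]$, a curve from $z_j$ to $w_j$ in the half-plane $\{h_j\ge1+\eta\}$, and $[w_j,0]$.
Within the half-plane, which misses $\zeta$, the curve can be deformed to $[z_j,w_j]$.
The resulting triangle has $\zeta$ in its interior.
By Lemma~\ref{lem:dilation}(ii), $\zeta\in W$.

(ii) Since $f(rU)=r^2f(U)$, Lemma~\ref{lem:dilation}(i) shows that $\overline W$ is star-shaped about $0$.
This covers the cases of \eqref{eq:defect} not covered by (i).
Now apply Proposition~\ref{prop:basics}(i).

(iii) Let $\zeta$ be interior to $\overline W$.
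If $\zeta\ne0$, choose $w\in\overline W\setminus\mathbb R\zeta$ and $s\in(0,1)$ such that $\zeta/s^2$ is interior to $\overline W$.
For small $t>0$ the point $z=(\zeta-t^2w)/s^2$ belongs to $\overline W$, and (i) gives $\zeta\in W$.

If $\zeta=0$, choose three unitaries whose values under $f$ are the vertices of a triangle with $0$ in its interior.
Join each two of them by Lemma~\ref{lem:bridge}, using $s=t=\frac12$ and the functional equal to $2$ on the corresponding side.
As above, the image of the resulting loop winds once around $0$, so $0\in W$.

(iv) By (ii), $\overline W$ contains a disk $\Delta$ centered at $0$.
It therefore contains $s^2u+(1-s)^2\Delta$ for all $u\in\overline W$ and $0\le s<1$.
By (iii), $r\overline W\subseteq W$ for $0\le r<1$.

Let $z,w\in E$ and $s,t\ge0$ with $s+t\le1$.
There is nothing to prove if $s=1$ or $t=1$, or if (i) applies.
In the remaining cases $s^2+t^2<1$, and $s^2z+t^2w=(s^2+t^2)u$ for some $u\in[0,z]\cup[0,w]\subseteq\overline W$.
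This point lies in $W$.
\end{proof}

For $m=1$, part (iv) applies to $W_C(A)$ and to $W_{\mathcal O(C)}(A)$.
Its hypothesis cannot simply be dropped: if $A$ is positive, compact and injective and $C$ is a rank-one projection, then $c=0$ belongs to neither set.
For selfadjoint $A$ with an orthonormal eigenbasis, part (iii) is contained in \cite[Theorem~10.24]{Zha}.

\section{Optimality of half-convexity}\label{sec:sharp}

Let $\bC,\bA$ be pairs of $r\times r$ matrices, so that $m=2$, and call
\[
\{f(T)\mid T\in M_r,\ \norm T\le1\}
\]
an \emph{elementary range}.
By the Halmos dilation, this compact set equals $W_{\bC\oplus0}(\bA\oplus0)$ on every Hilbert space of dimension at least $2r$.
In particular it is $\frac12$-convex about $0$, by Theorem~\ref{thm:infinite}.

To show that nothing stronger is true, we use a large penalty to confine $T$ to a subspace on which the operator norm is nearly an $\ell^1$ norm.
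The next lemma provides a penalty with only two terms.
Its proof uses the Perron--Frobenius argument for positive maps \cite{EH}.

\begin{lemma}\label{lem:penalty}
Let $F$ be a finite dimensional Hilbert space and $d\ge2$.
There are an operator $B$ on $F^d$, numbers $\lambda,\eta>0$, and a positive invertible operator $\rho$ on $F$ with $\norm\rho_2=1$, such that the following holds.
Let $\rho_j$ be the operator on $F^d$ whose only nonzero block is $\rho$ in position $(j,j)$, and let $\mathcal E=\operatorname{span}\{\rho_1,\dots,\rho_d\}$.
Then
\[
p(R):=\Tr(B^*R^*BR)-\lambda\Tr(R^*R)
\]
vanishes on $\mathcal E$, and $\operatorname{Re}p(R)\le-\eta\dist(R,\mathcal E)^2$ for all $R$, the distance being in $\norm\cdot_2$.
\end{lemma}

\begin{proof}
Let $B_0=I+\varepsilon J$, where $J$ is a single nilpotent Jordan block on $F$.
Let $\mathcal T(R)=B_0RB_0^*$, acting on $B(F)$ with the Hilbert--Schmidt inner product.
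Choose $\varepsilon>0$ so that $\norm{\mathcal T-\mathrm{id}}<\frac12(1-\cos\frac{2\pi}d)$.
Let $\lambda$ be the largest eigenvalue of $\mathcal P=\frac12(\mathcal T+\mathcal T^*)$.
Since $\mathcal P(R)=\frac12(B_0RB_0^*+B_0^*RB_0)$, the corresponding eigenspace is spanned by selfadjoint operators.

Let $R=R_+-R_-$ be one of them.
As $\langle\mathcal PR_+,R_-\rangle\ge0$, we have $\langle\mathcal P\abs R,\abs R\rangle\ge\langle\mathcal PR,R\rangle$.
So $\abs R$, and hence $R_\pm$, lie in the eigenspace.
The equation $\mathcal PR_\pm=\lambda R_\pm$ shows that $\ker R_\pm$ is invariant under $B_0$ and $B_0^*$, so it is $\{0\}$ or $F$.
Thus every nonzero selfadjoint element of the eigenspace is definite and has nonzero trace.
The eigenspace is therefore spanned by one positive invertible $\rho$, which we normalize.
Since $\langle\mathcal T\rho,\rho\rangle$ is real, it equals $\lambda$.

Put $\omega=e^{2\pi i/d}$ and $B=\bigoplus_{j=1}^d\omega^jB_0$.
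In terms of the blocks $R_{jk}$ of $R$,
\[
p(R)=\sum_{j,k}\big\langle(\omega^{j-k}\mathcal T-\lambda)R_{jk},R_{jk}\big\rangle.
\]
For $j\ne k$ the real part of the summand is negative definite, by the choice of $\varepsilon$.
For $j=k$ the real part is negative semidefinite with kernel $\mathbb C\rho$, and the summand vanishes on that kernel.
\end{proof}

We say that sets $K_j$ \emph{converge} to a closed set $K$ if every point of $K$ is the limit of a sequence $z_j\in K_j$, and every cluster point of any sequence $z_j\in K_j$ lies in $K$.

\begin{theorem}\label{thm:converse}
For a closed unbounded set $K\subseteq\mathbb C$ the following are equivalent.
\begin{enumerate}
\item $K$ is $\frac12$-convex about $0$.
\item There are elementary ranges $W_j$ and invertible real-linear maps $L_j$ such that $L_j(W_j)$ converges to $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\frac12$-convexity passes to linear images and to limits, (ii) implies (i).

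Assume (i).
Being closed, unbounded and star-shaped, $K$ contains a ray from $0$.
After a rotation this ray is $(-\infty,0]$.
For $z\in K$ and $r\ge0$, letting $t\to0$ in $(1-t)^2z+t^2(-r/t^2)\in K$ gives
\begin{equation}\label{eq:recession}
z-r\in K.
\end{equation}
Let $\Lambda,\varepsilon>0$, and choose $z_1,\dots,z_d\in K$, with $d\ge2$, so that every point of $K$ of modulus at most $\Lambda$ is within $\varepsilon$ of some $z_j$.
It suffices to find a set $L(W)$ which contains every $z_j$, and whose points of modulus at most $\Lambda$ are within $\varepsilon$ of $K$.

Let $0<\delta<\frac14$, and choose $N$ with $\cos(\pi/N)\ge1-\delta$.
Let $F$ be the $\ell^2$ space of the set of $d$-tuples of $N$th roots of unity, and let $V_j$ be multiplication by the $j$th coordinate.
These unitaries satisfy $\norm{\sum x_jV_j}\ge(1-\delta)\sum\abs{x_j}$ for all $x\in\mathbb C^d$.
Take $p,\rho,\rho_j,\mathcal E$ from Lemma~\ref{lem:penalty}.

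On $F^d$, let $Y_0$ have first block row $(V_1\rho^{-1},\dots,V_d\rho^{-1})$, and let $X_0$ have $I$ throughout its first block column, all other blocks being zero.
Then $Y_0\rho_jX_0=V_j\oplus0$.
Choose invertible $Y,X$ so close to $(1-\delta)Y_0,X_0$ that $\norm{Y\rho_jX-(1-\delta)(V_j\oplus0)}\le\delta$ for all $j$.
Then
\begin{equation}\label{eq:ell1}
\norm{Y\rho_jX}\le1,\qquad\Big\lVert\sum_jx_jY\rho_jX\Big\rVert\ge(1-3\delta)\sum_j\abs{x_j}.
\end{equation}

Put $Z=\bigoplus_jz_jI$.
For $M\ge1$ and an operator $T$ on $F^d$, write $R=Y^{-1}TX^{-1}$ and define
\[
f(T)=M^4p(R)+\Tr\big((\operatorname{Re}Z+iM^3\operatorname{Im}Z)R^*R\big).
\]
This is a sum of two terms of the form $\Tr(CR^*AR)$, one with $A=B$ and one with $A=I$.
Absorbing $X$ and $Y$ into the coefficients, we see that the values of $f$ on contractions form an elementary range $W$.
With $L(u+iv)=u+iM^{-3}v$,
\[
L(f(T))=M^4\operatorname{Re}p(R)+iM\operatorname{Im}p(R)+\Tr(ZR^*R).
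\]
Taking $T=Y\rho_jX$ shows that $z_j\in L(W)$.

Now let $T$ be a contraction with $\abs{L(f(T))}\le\Lambda$.
The implied constants below are independent of $T$ and $M$.
Since $R$ stays bounded, so does $M^4\operatorname{Re}p(R)$.
By Lemma~\ref{lem:penalty}, $R=\sum x_j\rho_j+O(M^{-2})$ for some scalars $x_j$.
As $p$ vanishes on $\mathcal E$, we get $\operatorname{Im}p(R)=O(M^{-2})$, and so
\[
L(f(T))=M^4\operatorname{Re}p(R)+\sum_j\abs{x_j}^2z_j+O(M^{-1}).
\]
By \eqref{eq:ell1}, $\sum\abs{x_j}\le(1-4\delta)^{-1}$ for large $M$.
Hence $(1-4\delta)^2\sum\abs{x_j}^2z_j\in K$ by Proposition~\ref{prop:basics}(ii).
Since $\operatorname{Re}p(R)\le0$, \eqref{eq:recession} gives
\[
\dist\big(L(f(T)),K\big)\le\big((1-4\delta)^{-2}-1\big)\max_j\abs{z_j}+O(M^{-1}).
\]
This is less than $\varepsilon$ if we first take $\delta$ small and then $M$ large.
\end{proof}

\begin{corollary}\label{cor:sharp}
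For every $\theta>\frac12$ there is an elementary range $W$ with $\theta\conv W\not\subseteq W$.
Consequently, for each $m\ge2$, neither the defect $2$ nor the factor $\frac12$ in Theorem~\ref{thm:infinite}(ii) can be improved, and the best bound on the defect in Theorem~\ref{thm:matrices} lies between $2$ and $4+4\sqrt2$.
\end{corollary}

\begin{proof}
Consider the closed unbounded set
\[
K=\{a(1+i)+b(1-i)-r\mid a,b,r\ge0,\ \sqrt a+\sqrt b\le1\}.
\]
It is $\frac12$-convex about $0$ because the square root is subadditive.
It contains $1\pm i$, and $K\cap[0,\infty)=[0,\frac12]$.
If $\theta\conv W\subseteq W$ held for all elementary ranges, Theorem~\ref{thm:converse} would give $\theta\conv K\subseteq K$.
Then $\theta\in K$, which is false.

By Proposition~\ref{prop:basics}(i), no defect smaller than $2$ is valid for all elementary ranges.
Finally, an elementary range is the range of two pairs of $n\times n$ matrices for all large $n$, and the center in Theorem~\ref{thm:matrices} tends to $0$ as $n\to\infty$.
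Since the range is closed, any bound on the defect that is valid for all $n$ is also valid about $0$.
\end{proof}

\end{document}
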